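\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dg}{^{\dagger}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{The Minimax Rate of Streaming, Memory Limited\\ Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the completion of a bounded $m\times n$ matrix from noisy observations of a random
fraction $\delta$ of its entries, when the columns arrive once, in random order, and cannot be
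stored. Yun, Lelarge and Proutiere obtained a vanishing mean square error with memory
$O(k(m+n))$ for matrices with a spectral gap at rank $k$. We give an algorithm with the same
memory and running time that needs no gap. For $\delta\le\log^{-3}(m+n)$, its mean square error
is at most a constant times that of the best rank-$k$ approximation plus
$\frac k\delta\big(\frac1m+\frac1n+\sqrt{\frac{\log m}{mn}}\big)$.
The last term is absent from the offline minimax rate. We prove that it is necessary for every
one-pass algorithm whose memory is smaller than the data by a factor $m^{\Omega(1)}$.
At a slower rate, one pass also suffices when the order of the columns is arbitrary.
\end{abstract}

\noindent{\bf Keywords:} matrix completion, streaming input, memory lower bounds, Oja's algorithm

\section{Introduction}

A recommendation system sees a few noisy ratings from each user and must predict the others.
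If the rating matrix is close to rank $k$, the predictions can be stored in $O(k(m+n))$ numbers,
which may be far less than the ratings themselves. Yun, Lelarge and Proutiere \cite{YLP} showed
that this much memory is enough for a vanishing error when users arrive one at a time in random
order. Their result gives no rate. In this paper we determine the optimal rate, and find that it
is worse than the offline one.

We write $A\dg$ for the (conjugate) transpose of $A$, $A_j$ for its $j$-th column, $s_i(A)$ for
its singular values, and $\|A\|_F$, $\|A\|_2$ for its Frobenius and operator norms. The letters
$c,C$ denote positive absolute constants that may change from line to line.

\head{Contributions.} We use the model of \cite{YLP}. The unknown matrix is
$M\in[0,1]^{m\times n}$, with $m,n\ge3$. The noise $X$ has independent centered entries, and
$M_{ij}+X_{ij}\in[0,1]$. Each entry belongs to the observed set $\Omega$ independently with
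probability $\delta$, and $A$ equals $M+X$ on $\Omega$ and $0$ elsewhere. The columns of $A$
arrive in uniformly random order. The algorithm knows $m,n,k,\delta$. Let $M^{(k)}$ be a best
rank-$k$ approximation of $M$, and let $\cE_k=\|M-M^{(k)}\|_F^2$.

The main theorem of \cite{YLP} gives $\|\hat M-M\|_F^2=o(mn)$ with high probability, using memory
$O(k(m+n))$ and $O(\delta kmn)$ operations. It assumes $\|M\|_F^2=\Theta(mn)$,
$s_k(M)/s_{k+1}(M)\to\infty$, $\cE_k=o(mn)$, and
$k\max(\frac1n,\frac{\log^2m}m)\ll\delta\ll\log^{-2}m$. We prove the following.

\begin{itemize}
\item \emph{Upper bound} (Theorem~\ref{thm:main}). With the same resources, for every $M$ and
every $\delta\le\log^{-3}(m+n)$,
\begin{equation}\label{eq:rate}
\E\|\hat M-M\|_F^2\le C\,\cE_k+C\,\frac k\delta\Big(m+n+\sqrt{mn\log m}\Big).
\end{equation}
With one more term the bound holds up to $\delta=1/\log m$. It gives a vanishing error under
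weaker assumptions than those of \cite{YLP}.
\item \emph{Lower bound} (Theorem~\ref{thm:lower}). One would hope for the offline rate
$k(m+n)/\delta$. This is impossible. With $S$ bits of memory and $L=\delta mn/S$, some matrix of
rank at most $k$ forces the error $c\frac k\delta(m+n+\sqrt{mn\log L})$.
Hence \eqref{eq:rate} is the minimax rate when $L\ge m^{\Omega(1)}$ (Corollary~\ref{cor:minimax}).
\item \emph{Arbitrary order} (Theorem~\ref{thm:any}). One pass and memory $O(k(m+n))$ give a
vanishing error for every order of the columns, if $\cE_k=o(mn)$ and
$\delta\gg k\max(\frac1m,\frac{\log m}n)$.
\end{itemize}
We do not determine the exact rate when $L=m^{o(1)}$ or when $\delta>\log^{-3}(m+n)$.

\head{Algorithm overview.} The stream is cut into epochs of doubling length. In each epoch, we
first project out the directions that are already well estimated. We then run Oja's iteration,
with a random step size, to find the weaker ones. This yields at most $2k$ reference columns.
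They need not be close to the left singular vectors of $M$, since we use them only to compute
coordinates of columns. These coordinates estimate the row space of $M$, and the output is the
projection of the rescaled data on that space.

\head{Additional notation.} Let $\nu=1/\delta$, $\Lambda=\log m$, $Y=\nu A$ and $Z=Y-M$.
The entries of $Z$ are independent and centered, with $|Z_{ij}|\le\nu$ and
$\E Z_{ij}^2\le\E Y_{ij}^2\le\nu$. We write $P_\Theta$ for the orthogonal projector on the column
span of $\Theta$, and $M_B$ for the columns of $M$ in a set $B$.

\section{Related Work}

\head{Matrix completion algorithms.} Without a memory constraint, the squared Frobenius error for
bounded matrices of rank $k$ is of order $k(m+n)/\delta$; see \cite{KMO,KLT,Klopp}. In the
streaming model, the closest work besides \cite{YLP} is its sequel \cite{YLP2}. It gives a
vanishing error when $ks_{k+1}(M)=o(\sqrt{mn})$, using one pass in random order and two passes in
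arbitrary order. Subspace tracking with missing entries is surveyed in \cite{BCL}.

\head{Streaming PCA.} Oja's iteration \cite{Oja} has gap-free guarantees for i.i.d.\ samples
\cite{AZL,GKTY}. These concern eigenvectors and are sharp up to logarithms, whereas a logarithm
is what is at stake here. From \cite{JJKNS,AZL} we take the view of the iterate as a matrix
product applied to a Gaussian start. Price and Xun \cite{PX} use the growth of the iterate as a
potential on adversarial streams, and \cite{PRS} treats $k>1$ through exterior powers. Our lower
bound on this growth uses subharmonicity in the step size, in the spirit of Herman \cite{Herman}.
Oja's iteration can have linear regret on oblivious streams \cite{linear}, which is consistent
with the constant in front of $\cE_k$ in our bounds. The update in our Step~3 resembles
History PCA \cite{YHW}.

\head{Memory lower bounds.} Dey \cite{Dey} shows that the phase transition of Oja's algorithm in
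dimension $d$ occurs at order $d\log d$ samples. Theorem~\ref{thm:lower} shows that, in our
problem, every algorithm with small memory pays a corresponding logarithm. Memory--sample
tradeoffs are known for detecting correlations \cite{DS}, tensor PCA \cite{DH}, and planted
structures including sparse PCA \cite{GHPS}. We know of no earlier result that separates the
streaming and offline rates for matrix completion. Our proof uses the transport inequalities of
Marton \cite{Marton} and Talagrand \cite{Tal}.

\section{Extracting Reference Columns}\label{sec:ro}

In this section and the next we assume $k\nu\le\min(m,n)$. Otherwise $\hat M=0$ satisfies all
our bounds on the completion error.

Let $Q$ be a matrix with $m$ rows, computed from the columns at some fixed set of positions in
the stream. We say that $Q$ has \emph{risk at most $\rho$} if there is a matrix $R$ with
\[
\E\|M_J-RQ\dg Y_J\|^2\le\rho ,
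\]
where $J$ is the index of the column at any other position. The matrix $R$ appears only in the
analysis. It may depend on $M$, on the columns used and their indices, and on auxiliary
randomness. Given all these, $J$ is uniform on the unused indices and $Z_J$ is fresh noise, so
the choice of the other position does not matter. Taking $R=0$ shows that every $Q$ has risk at
most $m$.

\begin{algorithm}[t]
\caption{Randomized Oja (RO)}\label{alg:ro}
\begin{algorithmic}
\STATE {\bf Input:} a projector $P$ of rank at most $k$, a scale $\bar\eta>0$, and $N$ columns
$Y_{J_1},\dots,Y_{J_N}$
\STATE Draw $\eta$ uniformly in $[\bar\eta/2,\bar\eta]$, $T$ uniformly in $\{0,\dots,N-1\}$, and a
standard Gaussian $W_0\in\mathbb R^{m\times k}$
\FOR{$t=1$ {\bf to} $N$}
\STATE $y_t\leftarrow(I-P)Y_{J_t}$, \quad $W_t\leftarrow(I+\eta\,y_ty_t\dg)W_{t-1}$
\ENDFOR
\STATE {\bf Output:} $Q=[U_P,W_T]$, where $U_P$ is an orthonormal basis of the range of $P$
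\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ro}
Condition on the columns used so far and on $P$. Let $\cJ_0$ be the set of unused indices, and
assume $|\cJ_0|-N\ge n/2$. Put $\bar\nu=\nu+2m/n$ and
$\beta=|\cJ_0|^{-1}\sum_{j\in\cJ_0}\|(I-P)M_j\|^2$. The output of RO has risk at most
\[
C\bigg[\frac{\cE_k}n+k\nu+\frac{k\Lambda}{\bar\eta N}+\bar\eta m(k\nu\bar\nu+\beta)
+\sqrt{\frac{k\nu m(\beta+k\nu)}n}\,\bigg].
\]
\end{theorem}

The proof follows the volume spanned by $W_t$, measured in a norm adapted to the covariance of
the unused columns. In this norm, the volume falls short of its largest possible growth by an
amount proportional to the risk of $W_t$. It remains to bound the growth from below, which is
where a spectral gap is usually needed. We obtain this bound from the \emph{upper} bound on the
growth for complex step sizes. The argument controls an average over $\eta$, and this is why the
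step size is random.

\head{Required memory and complexity.} Only $(I-P)W_t$ affects the iteration and the span of $Q$.
We may therefore store a matrix $W$ together with $U_P\dg W$, and add
$\eta Y_{J_t}(Y_{J_t}\dg(I-P)W)$ to $W$ at step $t$. This takes $O(km)$ numbers, and
$O(k^2+kd)$ operations for a column with $d$ nonzero entries.

\section{Matrix Completion with Streaming Input}

Our algorithm, CMC, splits the input into two streams, formed by the odd and the even positions.
Each stream is cut into epochs $j=0,1,\dots$ of $2N_j$ columns, the last of which may be
incomplete. We set
\[
N_j=2^j\lceil32k\nu\rceil,\qquad
\bar\eta_j=\frac{c_0\sqrt\Lambda}{\nu\sqrt{mN_j}+m\sqrt\nu},
\]
where $c_0\le1$ is a small absolute constant. Both streams finish epoch $j-1$ before either starts
epoch $j$. Each stream computes reference columns for the other. We need only analyze a matrix
$Q_j$ that is actually used, and at most $n/2$ columns go into such a matrix.
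We assume $\delta\le1/\log m$, that is, $\Lambda\le\nu$. All proofs are in the Appendix.

\begin{algorithm}[t]
\caption{Cross-trained Matrix Completion (CMC), as run on each of the two streams}
\begin{algorithmic}
\STATE {\bf Initialization:} $Q_{-1}\leftarrow0$; $\hat U$ and $\hat V$ are empty
\FOR{each epoch $j$, with columns $Y_{\rm new}$}
\STATE 1. On the first $N_j$ columns $Y_B$: $\Theta_B\leftarrow Y_B\dg Q_{j-1}$, and
$P\leftarrow$ the projector on the top $k$ left singular vectors of $Y_BP_{\Theta_B}$
\STATE 2. On the next $N_j$ columns: $Q_j\leftarrow{\rm RO}(P,\bar\eta_j)$
\STATE 3. In parallel, with $Q'$ the matrix $Q_{j-1}$ of the \emph{other} stream:
\STATE \qquad $\Theta\leftarrow\begin{pmatrix}\hat V\hat U\dg Q'\\ Y_{\rm new}\dg Q'\end{pmatrix}$,
\quad $\Psi\leftarrow\hat U\hat U\dg Q'+Y_{\rm new}Y_{\rm new}\dg Q'$
\STATE \qquad Find $T$ such that $\Theta T$ is an orthonormal basis of the span of $\Theta$;
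\quad $\hat V\leftarrow\Theta T$, $\hat U\leftarrow\Psi T$
\ENDFOR
\STATE {\bf Output:} $\hat U\hat V\dg$, as the estimate of the columns of this stream
\end{algorithmic}
\end{algorithm}

\subsection{Step 1: Removing the strong directions}

The bound of Theorem~\ref{thm:ro} grows with the energy $\beta$ left after projection.
The reference columns of the previous epoch keep this energy small.

\begin{lemma}\label{lem:deflate}
If $Q_{j-1}$ has risk at most $\rho$ and $N=N_j$, then
\[
\frac1n\E\|(I-P)M\|_F^2\le C\Big[\rho+\frac{\cE_k}n+k\nu+\frac{k\nu m}N+\frac{k\nu^2\Lambda}N\Big].
\]
\end{lemma}

\subsection{Step 2: Improving the reference columns}

Combining Lemma~\ref{lem:deflate} with Theorem~\ref{thm:ro} gives a contraction. Define
\[
\phi(N)=\frac{\cE_k}n+k\nu+\frac{k\nu m}{\sqrt{nN}}+k\nu\sqrt{\frac{m\Lambda}N}
+\frac{km\sqrt{\nu\Lambda}}N .
\]

\begin{lemma}\label{lem:rec}
The matrix $Q_j$ has risk at most $\rho_j$, where $\rho_{-1}=m$ and
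$\rho_j=\frac14\rho_{j-1}+C\phi(N_j)$.
\end{lemma}

\subsection{Step 3: Updating the row space}

Let $M_{\le j}$ and $Y_{\le j}$ consist of the columns of one stream up to the end of epoch $j$.
By induction, $\Psi=Y_{\le j}\Theta$ and $\hat U=Y_{\le j}\hat V$ at that time. The current
estimate is thus $Y_{\le j}P_{\hat V}$. Step~3 expresses the old columns in the new coordinates,
and the next lemma shows that this does not amplify earlier errors.

\begin{lemma}\label{lem:merge}
Let $\ell_j=\|M_{\le j}(I-P_{\hat V})\|_F^2$ at the end of epoch $j$, and $\ell_{-1}=0$. Then
$\E\ell_j\le\E\ell_{j-1}+4N_j\rho_{j-1}$.
\end{lemma}

We can now state the upper bound. If its right-hand side exceeds $mn$ even with $\cE_k=0$ and
$C=1$, we let the algorithm output $0$.

\begin{theorem}\label{thm:main}
Let $\delta\le1/\log m$ and $\xi=\sqrt{\delta\log m}\,\log(2+\delta n/k)$. For every
$M\in[0,1]^{m\times n}$, the output of CMC satisfies
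\[
\E\|\hat M-M\|_F^2\le C\,\cE_k+C\,\frac k\delta\Big((1+\xi)m+n+\sqrt{mn\log m}\Big).
\]
\end{theorem}

If $\delta\le\log^{-3}(m+n)$, then $\xi\le1$ and we obtain \eqref{eq:rate}. In general,
$\xi k/(\delta n)\le\log(2+x)/x$ with $x=\delta n/k$. The error is therefore $o(mn)$ whenever
$\cE_k=o(mn)$ and $\delta\gg k\max(\frac1m,\frac1n,\sqrt{\frac{\log m}{mn}})$. The assumptions of
\cite{YLP} imply both conditions.

\subsection{Required Memory}

Step~1 needs only the running sums $Y_B\Theta_B$ and $\Theta_B\dg\Theta_B$. In Step~3, each
arriving column adds a row to $\Theta$ and a rank-one term to $\Psi$. All stored matrices have at
most $2k$ columns, so CMC stores $O(k(m+n))$ real numbers.

A lower bound must count bits. An \emph{$S$-bit algorithm} keeps a state in $\{0,1\}^S$ between
arrivals, updates it by an arbitrary function of the state and the new column, and computes
$\hat M$ from its final state. It has free access to the time and to a source of randomness.

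\begin{proposition}\label{prop:bits}
The bound of Theorem~\ref{thm:main} is attained by an $S$-bit algorithm with
$S=O(k(m+n)\log^2(mn))$.
\end{proposition}

\subsection{Computational Complexity}

We count operations on real numbers, and charge $O(k^2m)$ for the SVD of an $m\times2k$ matrix.
A column with $d$ nonzero entries costs $O(k^2+kd)$, and epoch $j$ costs a further
$O(k^2(m+N_j))$. There are $O(\log(2+\delta n/k))$ epochs, and $k\le\delta\min(m,n)$.
The expected total is therefore $O(\delta kmn)$.

\subsection{Arbitrary Order}

For an arbitrary order, we run the iteration of RO with $P=0$ over the whole stream. We estimate
each column by its projection on the current iterate, and compress these estimates with a linear
sketch. We do not claim the running time $O(\delta kmn)$ for this variant.

\begin{theorem}\label{thm:any}
There is a one-pass algorithm storing $O(k(m+n))$ numbers such that, for every $\delta\in(0,1]$,
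every $M$ and every fixed order of the columns,
\[
\frac{\E\|\hat M-M\|_F^2}{mn}\le
C\bigg[\frac{\cE_k}{mn}+\frac k{\delta m}+\sqrt{\frac{k\log m}{\delta n}}\,\bigg].
\]
\end{theorem}

\section{The Cost of Limited Memory}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $S\ge k(m+n)\log(mn)$ and $L=\delta mn/S\ge C$. For every $S$-bit algorithm there
is a matrix $M\in[0,1]^{m\times n}$ of rank at most $k$ such that, with Bernoulli observations
arriving in random order,
\[
\E\|\hat M-M\|_F^2\ge c\,\frac k\delta\Big(m+n+\sqrt{mn\log L}\Big).
\]
\end{theorem}

The proof reduces to a \emph{sign model}. A vector $u$ has the uniform law $\pi_0$ on $[-1,1]^m$,
and $v$ is an independent vector of fair signs. On a fixed set of entries, called the mask, we
observe independent signs $x_{ij}$ with mean $\epsilon u_iv_j$. We set $x_{ij}=0$ elsewhere.
The signal-to-noise ratio of a column is $\theta=\epsilon^2\delta m$. The next lemma bounds the
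mutual information that a batch of $b$ columns can add to the memory.

\begin{lemma}\label{lem:batch}
Consider $b$ columns of the sign model, but let $u$ have an arbitrary law $\pi$. Suppose that the
mask has at most $2\delta b$ entries in each row and $2\delta m$ in each column. Assume
$\theta\ge1$, $s:=\theta b/m\le c$, $\delta b\ge\log m$ and $S\ge m$. If $w$ is a function of $x$
with at most $2^S$ values, then
\[
I(u;w\mid v)\le C\theta\bigg[s\,\KL(\pi\|\pi_0)+ms^2+b\sqrt{\frac S{\delta mb}}\,\bigg].
\]
\end{lemma}

For a suitable $b$, the last two terms contribute only $nL^{-\Omega(1)}$ over the whole stream.
The first term amplifies this by at most $\exp(C\theta^2n/m)$. Estimating $u$ takes information
of order $m$, so it is impossible unless $\theta^2n/m$ is at least of order $\log L$.
Theorem~\ref{thm:lower} and Proposition~\ref{prop:bits} together give the minimax rate.

\begin{corollary}\label{cor:minimax}
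Fix $\gamma>0$. Let $m$ be large, $k\ge2$, $\delta\le\log^{-3}(m+n)$, and
$Ck(m+n)\log^2(mn)\le S\le\delta m^{1-\gamma}n$. Over matrices of rank at most $k$, the minimax
value of $\E\|\hat M-M\|_F^2/(mn)$ among $S$-bit algorithms is
\[
\frac k\delta\bigg(\frac1m+\frac1n+\sqrt{\frac{\log m}{mn}}\,\bigg),
\]
up to factors that depend only on $\gamma$.
\end{corollary}

\section{Conclusion}

For square matrices, reading the data once with little memory multiplies the optimal mean square
error by a factor of order $\sqrt{\log m}$. In the range of Corollary~\ref{cor:minimax}, memory
comparable to the size of the output is as good as any memory that is polynomially smaller than
the data. Three questions remain open. When $L=m^{o(1)}$, our bounds place the factor between
$\sqrt{\log L}$ and $\sqrt{\log m}$. For $\delta>\log^{-3}(m+n)$, discarding observations gives
\eqref{eq:rate} only up to logarithmic factors. Finally, we do not know whether \eqref{eq:rate}
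can be attained for an arbitrary order.

\appendix
\section{Appendix}

We use the following known results.
\begin{itemize}
\item[(F1)] \cite[Cor.~3.12, Rem.~3.13]{BvH} Let an $m\times N$ matrix $G$ have independent
centered entries bounded by $\alpha$, with the variances in each row and each column summing to at
most $\sigma^2$. Then $\PP(\|G\|_2\ge C\sigma+t)\le(m+N)e^{-ct^2/\alpha^2}$.
\item[(F2)] \cite[Thm.~1.1]{Tr12}, \cite[Thm.~2.2]{Tr11} Consider positive semidefinite
$d\times d$ matrices of norm at most $\alpha$, either independent or sampled without replacement,
whose sum has mean $I$. The sum is $\succeq I/2$ with probability at least $1-de^{-1/(8\alpha)}$.
\item[(F3)] \cite{Marton} Any law $\pi$ on $\{\pm1\}^d$ has a coupling with the uniform law $P_0$
whose mean Hamming distance is at most $\sqrt{d\KL(\pi\|P_0)/2}$.
\item[(F4)] \cite{Tal} Any law $\pi$ on $[-1,1]^m$ has a coupling $(u,u')$ with $\pi_0$ such that
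$\E\|u-u'\|^2\le2\KL(\pi\|\pi_0)$. This follows from the Gaussian case, since $\pi_0$ is the image
of the standard Gaussian under a $1$-Lipschitz injection.
\item[(F5)] (Donsker--Varadhan) $\E_Pg\le\KL(P\|Q)+\log\E_Qe^g$.
\end{itemize}
By (F1), any $N$ columns $Z_B$ of $Z$ satisfy
\begin{equation}\label{eq:Z}
\E\|Z_B\|_2^2\le C\big(\nu(m+N)+\nu^2\log(m+N)\big)\le C\big(\nu(m+N)+\nu^2\Lambda\big).
\end{equation}
For the last step when $N>m^2$, use $\nu\le m\le\sqrt N$.

\subsection{Proof of Theorem~\ref{thm:ro}}

We first analyze one step of the iteration, allowing a complex step size.

\begin{lemma}\label{lem:step}
Let $J$ be a random index independent of $Z$. Put $\mu=(I-P)M_J$, $y=(I-P)Y_J$,
$\Sigma=\E\mu\mu\dg$ and $K=\E yy\dg$. Let $H=h(K)$, where $h>0$ and both $h(x)$ and $x/h(x)$ are
nondecreasing. For $W\in\mathbb C^{m\times k}$ of rank $k$, put
\[
G=W(W\dg HW)^{-1}W\dg,\qquad \Pi=HG,\qquad \rho=\E\|\mu-\Pi y\|^2 .
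\]
If $\re\eta\ge0$ and $W'=(I+\eta yy\dg)W$, then
\[
\E\log\frac{\det(W'^\dagger HW')}{\det(W\dg HW)}\le(2\tr\Sigma+4k\nu-\rho)\re\eta
+C|\eta|^2\tr\big(G(K+\nu I)\big)\big(\nu\tr H+(m+\nu^2)\|H\|_2\big).
\]
\end{lemma}

\begin{proof}
The matrix $I+\eta yy\dg$ is invertible. We may assume $W\dg HW=I$, so that $G=WW\dg$. Since
$\log\det B\le\tr B-k$ for positive definite $B$, the logarithm is at most
\[
2\re(\eta\,y\dg GHy)+|\eta|^2(y\dg Gy)(y\dg Hy).
\]
The mean of $y\dg GHy$ is $\tr(GHK)$, which is real because $H$ and $K$ commute.

\emph{First-order term.} The matrix $q=I-H^{1/2}GH^{1/2}$ is an orthogonal projector, and
$I-\Pi=H^{1/2}qH^{-1/2}$. Work in an eigenbasis of $K$, with eigenvalues $\kappa_i$, and write
$h_i=h(\kappa_i)$. Since $(h_i-h_j)(\kappa_i/h_i-\kappa_j/h_j)\ge0$,
\[
\E\|(I-\Pi)y\|^2=\sum_{i,j}|q_{ij}|^2\frac{h_i\kappa_j}{h_j}
\le\sum_{i,j}|q_{ij}|^2\frac{\kappa_i+\kappa_j}2=\tr(qK)=\tr K-\tr(GHK).
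\]
Write $K=\Sigma+D$, where $0\preceq D\preceq\nu I$. The left side equals
$\rho+\tr D-2\re\tr(\Pi D)$. As $\Pi$ has rank $k$,
$|\tr(\Pi D)|\le\sqrt{k\nu}\,\|\Pi D^{1/2}\|_F\le\sqrt{k\nu\rho}$. Therefore
\[
\tr(GHK)\le\tr\Sigma-\rho+2\sqrt{k\nu\rho}\le\tr\Sigma-\rho/2+2k\nu .
\]

\emph{Second-order term.} Condition on $J$. Let $z=Z_J$, $G'=(I-P)(\re G)(I-P)$ and
$H'=(I-P)H(I-P)$. Since $\|\mu\|^2\le m$,
\[
(y\dg Gy)(y\dg Hy)\le4(\mu\dg G\mu+z\dg G'z)(m\|H\|_2+z\dg H'z).
\]
The coordinates of $z$ are independent and centered, with $\E z_i^2\le\nu$ and $\E z_i^4\le\nu^3$.
Hence $\E z\dg G'z\le\nu\tr G$, $\E z\dg H'z\le\nu\tr H$, and
\[
\E(z\dg G'z)(z\dg H'z)\le\nu^2\tr G\tr H+(2\nu^2+\nu^3)\|H\|_2\tr G .
\]
So the conditional mean is at most $C(\mu\dg G\mu+\nu\tr G)(\nu\tr H+(m+\nu^2)\|H\|_2)$.
Averaging over $J$ and using $\Sigma\preceq K$ completes the proof.
\end{proof}

The next lemma, a form of Hopf's boundary lemma, turns upper bounds on the growth into a lower bound.

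\begin{lemma}\label{lem:hopf}
Let $F$ be a random real polynomial with bounded degree and coefficients, and $F(0)=1$. Put
$f(\eta)=\E\log|F(\eta)|^2$ and $f'(0)=2\E F'(0)$. Let $b,b'>0$ and $s\ge0$, and suppose that
\[
f(\eta)\le a\re\eta+\min\big(b|\eta|^2+s,\ b'|\eta|^2\big)\qquad\text{for }|\eta-\bar\eta|<\bar\eta .
\]
Then the average of $a\eta-f(\eta)$ over $[\bar\eta/2,\bar\eta]$ is at most
$C\bar\eta\,\big(a-f'(0)+b\bar\eta+\sqrt{sb'}\big)$.
\end{lemma}

\begin{proof}
The function $f$ is subharmonic, being an average of subharmonic functions that are locally
uniformly bounded above. Let $d=\sqrt{s/b'}$. On the disc we have $|\eta|^2\le2\bar\eta\re\eta$,
and also
\[
4s\re\frac\eta{\eta+d}\ge\frac{4s|\eta|^2}{(|\eta|+d)^2}\ge\min(s,b'|\eta|^2).
\]
Thus
\[
g(\eta)=(a+2b\bar\eta)\re\eta+4s\re\frac\eta{\eta+d}-f(\eta)
\]
is nonnegative and superharmonic on the disc. It dominates $a\eta-f(\eta)$ on the segment, and
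$g(\eta)/\eta\to a-f'(0)+2b\bar\eta+4\sqrt{sb'}$ as $\eta\downarrow0$. After the change of variable
$\eta=\bar\eta(1+x)$, it suffices to show that every nonnegative superharmonic function $g$ on the
unit disc satisfies
\[
\int_{-1/2}^0g(t)\,dt\le C\,\frac{g(x)}{1-|x|}\qquad\text{for all }|x|<1 .
\]
By the Riesz decomposition \cite[Thm.~4.5.4]{Ran}, $g$ is a nonnegative harmonic function plus an
integral, against a positive measure in $w$, of the Green functions
\[
g_w(x)=\frac12\log\Big(1+\frac{(1-|x|^2)(1-|w|^2)}{|x-w|^2}\Big).
\]
For the harmonic part the claim is Harnack's inequality. For $g_w$, the formula gives
$g_w(x)\ge c(1-|x|)(1-|w|)$ and $\int_{-1/2}^0g_w\le C(1-|w|)$. The latter follows from
$\log(1+t)\le t$ when $|w|\ge3/4$, and from the integrability of the logarithm otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ro}]
Let $\cJ_t$ be the set of unused indices after $t$ steps. Let $\Sigma_t,K_t$ be the matrices of
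Lemma~\ref{lem:step} for $J$ uniform on $\cJ_t$. By exchangeability, $\E\tr\Sigma_t=\beta$.
Let $U$ consist of top $k$ orthonormal eigenvectors of $K_0$, and define
\[
\Phi(\eta)=(I+\eta y_Ny_N\dg)\cdots(I+\eta y_1y_1\dg),\qquad
F(\eta)=\det(U\dg\Phi(\eta)U),\qquad a=N(2\beta+4k\nu).
\]
Let $f$ be as in Lemma~\ref{lem:hopf}. Then $f'(0)=2N\tr(U\dg K_0U)$. Since $K_0\succeq\Sigma_0$,
and the eigenvalues of $\Sigma_0$ beyond the $k$-th sum to at most $\cE_k/|\cJ_0|$,
\begin{equation}\label{eq:deriv}
a-f'(0)\le4N(\cE_k/n+k\nu).
\end{equation}

\emph{Euclidean norm.} Apply Lemma~\ref{lem:step} with $H=I$ at each step, starting from $W_0=U$.
Here $\tr(G(K_t+\nu I))\le\tr\Sigma_t+2k\nu$, and the last factor is at most $3m\nu$. Since
$|\det(U\dg W_N)|^2\le\det(W_N\dg W_N)$, we get, for $\re\eta\ge0$,
\begin{equation}\label{eq:eucl}
f(\eta)\le a\re\eta+b'|\eta|^2,\qquad b'=CNm\nu(\beta+k\nu).
\end{equation}

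\emph{Adapted norm.} Let $K^{(j)}=(I-P)\E[Y_jY_j\dg](I-P)$ and $\lambda=\bar\nu+\beta/k$. Put
\[
B_t=\bar\nu I+\frac1n\sum_{j\in\cJ_t}K^{(j)}=\bar\nu I+\frac{|\cJ_t|}nK_t,\qquad
H_t=(B_t^{-1}+\lambda^{-1}I)^{-1}.
\]
Then $H_t$ is a function of $K_t$ of the kind allowed in Lemma~\ref{lem:step}. Moreover
$H_{t+1}\preceq H_t$ and $\frac{\bar\nu}2I\preceq H_t\preceq\lambda I$.

We bound the second-order term. We have $K_t+\nu I\preceq2B_t$ and $B_t=H_t+H_tB_t/\lambda$.
The trace of $B_t$ against a projector of rank $k$ is at most $\beta+2k\bar\nu$. Hence
\[
\tr\big(G(K_t+\nu I)\big)\le2\big(k+(\beta+2k\bar\nu)/\lambda\big)\le6k .
\]
Also $\tr H_t\le\tr B_t\le2m\bar\nu$. As $\nu\le m$ and $\lambda\le\bar\nu+m$, we have
$(m+\nu^2)\lambda\le m\lambda+2m\nu\bar\nu$. Let $\rho_t$ be the value of $\rho$ in
Lemma~\ref{lem:step} for $W_t$ and $H_t$. Summing the lemma and using $H_{t+1}\preceq H_t$ gives,
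for every start $W_0$ independent of the stream and every $\eta$ with $\re\eta\ge0$,
\begin{equation}\label{eq:tele}
\E\log\frac{\det(W_N\dg H_NW_N)}{\det(W_0\dg H_0W_0)}
\le\Big(a-\sum_{t<N}\E\rho_t\Big)\re\eta+b|\eta|^2,\qquad b=CNm(k\nu\bar\nu+\beta).
\end{equation}

Next we control the decrease of $H_t$. Let $D_t=B_t-B_{t+1}$. Since
$K^{(j)}\preceq(m+\nu)I\preceq2mI$, we have $D_t\preceq\bar\nu I\preceq B_{t+1}$. So
$D_t\preceq B_t/2$, and $B_{t+1}^{-1}\preceq B_t^{-1}+2B_t^{-1}D_tB_t^{-1}$. The conditional mean
of $D_t$ is $K_t/n\preceq2B_t/n$. It follows that $\E H_N^{-1}\preceq e^{4N/n}H_0^{-1}$.
The columns of $U$ are eigenvectors of $H_0$, so Jensen's inequality gives
\[
\E\log\det(U\dg H_N^{-1}U)\le s-\log\det(U\dg H_0U),\qquad s=4kN/n .
\]
By Cauchy--Binet and Cauchy--Schwarz,
$|\det(U\dg W)|^2\le\det(U\dg H_N^{-1}U)\det(W\dg H_NW)$. With $W_0=U$, \eqref{eq:tele} now yields
$f(\eta)\le a\re\eta+b|\eta|^2+s$. Together with \eqref{eq:eucl}, this is the hypothesis of
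Lemma~\ref{lem:hopf}.

\emph{Gaussian start.} Let $\eta>0$ and let $W_0$ be Gaussian. Given $\Phi$, the matrix
$U\dg\Phi W_0$ has the law of $(U\dg\Phi\Phi\dg U)^{1/2}\Gamma$, where $\Gamma$ is a standard
Gaussian $k\times k$ matrix. We have $\det(U\dg\Phi\Phi\dg U)\ge F(\eta)^2$ and
$\E\log(\det\Gamma)^2=\sum_{i\le k}\E\log\chi_i^2\ge-Ck$. Also
$\E\log\det(W_0\dg H_0W_0)\le k\log(\lambda m)$ and $\lambda/\bar\nu\le1+m$. The left side of
\eqref{eq:tele} is thus at least $f(\eta)-Ck\Lambda$, so
\[
\eta\sum_{t<N}\E\rho_t\le a\eta-f(\eta)+b\eta^2+Ck\Lambda .
\]
Average over $\eta$, and apply Lemma~\ref{lem:hopf} and \eqref{eq:deriv}. This shows that
$\E\rho_T$ is at most the bound in the theorem.

Finally, let $\Pi$ be the matrix of Lemma~\ref{lem:step} for $W_T$ and $H_T$. The rows of
$P+\Pi(I-P)$ lie in the span of $Q$, so this matrix has the form $RQ\dg$. We have
$M_J-RQ\dg Y_J=-PZ_J+(\mu-\Pi y)$, and the risk is at most $2k\nu+2\E\rho_T$.
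\end{proof}

\subsection{Proof of Lemma~\ref{lem:deflate}}

Let $\hat M_B=Y_BP_{\Theta_B}$. Since $\Theta_B$ has rank at most $2k$,
\[
\|\hat M_B-M_B\|_F^2=\|M_B(I-P_{\Theta_B})\|_F^2+\|Z_BP_{\Theta_B}\|_F^2
\le\|M_B-RQ_{j-1}\dg Y_B\|_F^2+2k\|Z_B\|_2^2 .
\]
The first term on the right has mean at most $N\rho$, and \eqref{eq:Z} bounds the second.
Because $P\hat M_B$ is a best rank-$k$ approximation of $\hat M_B$,
\[
\|(I-P)M^{(k)}_B\|_F\le2\|\hat M_B-M_B^{(k)}\|_F\le2\|\hat M_B-M_B\|_F+2\|M_B-M_B^{(k)}\|_F ,
\]
and $\E\|M_B-M^{(k)}_B\|_F^2=N\cE_k/n$.

It remains to pass from $B$ to all columns. Let $U$ hold the top $k$ left singular vectors of $M$,
and put $a_i=U\dg M_i$, $\gamma=32m\Lambda$ and $\Gamma=\frac Nn\sum_ia_ia_i\dg+\gamma I$. The
matrices $\Gamma^{-1/2}(a_ia_i\dg+\frac\gamma NI)\Gamma^{-1/2}$ have norm at most
$m/\gamma+1/N\le1/(16\Lambda)$, and their sum over $B$ has mean $I$. By (F2), with probability at
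least $1-1/m$ we have $\Gamma\preceq2(\sum_{i\in B}a_ia_i\dg+\gamma I)$. In that case
\[
\frac Nn\|(I-P)M^{(k)}\|_F^2\le2\|(I-P)M_B^{(k)}\|_F^2+2k\gamma .
\]
The complementary event contributes at most $1$ to $\frac1n\E\|(I-P)M\|_F^2$. The lemma follows
from $\|(I-P)M\|_F^2\le2\|(I-P)M^{(k)}\|_F^2+2\cE_k$ and $\Lambda\le\nu$. \qed

\subsection{Proof of Lemma~\ref{lem:rec}}

Write $N=N_j$, $\phi=\phi(N)$ and $\bar\eta=\bar\eta_j$. If $\phi>m$ there is nothing to prove.
Otherwise $k\nu^2\Lambda/N\le\phi^2/m\le\phi$. Since $\beta\le\frac2n\|(I-P)M\|_F^2$,
Lemma~\ref{lem:deflate} gives
\[
\E\beta\le C(\rho_{j-1}+\phi+k\nu m/N).
\]
We have $\bar\eta m\le c_0\sqrt{\Lambda/\nu}\le c_0$, $\bar\eta m\nu\le\sqrt{m\Lambda/N}$ and
$k\nu m/n\le\phi$. The terms of Theorem~\ref{thm:ro} therefore satisfy
\begin{gather*}
\frac{k\Lambda}{\bar\eta N}\le\frac\phi{c_0},\qquad
\bar\eta mk\nu\bar\nu\le3\phi,\qquad
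\bar\eta m\,\E\beta\le C(c_0\rho_{j-1}+\phi),\\
\E\sqrt{\frac{k\nu m(\beta+k\nu)}n}\le C\big(\sqrt{\phi\rho_{j-1}}+\phi\big).
\end{gather*}
As $\sqrt{\phi\rho_{j-1}}\le c_0\rho_{j-1}+\phi/c_0$, the risk is at most
$C(c_0\rho_{j-1}+\phi/c_0)$, where $C$ does not depend on $c_0$. Choose $c_0\le1/(4C)$. \qed

\subsection{Proofs of Lemma~\ref{lem:merge} and Theorem~\ref{thm:main}}

Let $\bar P={\rm diag}(P_{\hat V},I)$, with $\hat V$ taken at the end of epoch $j-1$. Then
$\Theta=\bar PY_{\le j}\dg Q'$. For the matrix $R$ associated with $Q'$,
\begin{equation}\label{eq:pyth}
\ell_j\le\|M_{\le j}-R\Theta\dg\|_F^2
=\|M_{\le j}(I-\bar P)\|_F^2+\|(M_{\le j}-RQ'^\dagger Y_{\le j})\bar P\|_F^2 .
\end{equation}
The first term is $\ell_{j-1}$. In the second we may drop $\bar P$. There are at most $4N_j$
columns, and none was used to compute $Q'$. So the second term has mean at most $4N_j\rho_{j-1}$,
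which proves Lemma~\ref{lem:merge}.

Let $j_*\le C\log(2+\delta n/k)$ be the last epoch, and put $N_{-1}=N_0/2$. By Lemma~\ref{lem:rec},
$N_j\rho_j=\frac12N_{j-1}\rho_{j-1}+CN_j\phi(N_j)$. The $N_j$ with $0\le j<j_*$ form a geometric
sequence bounded by $n$. Hence
\[
\E\ell_{j_*}\le CN_0m+C\sum_{0\le j<j_*}N_j\phi(N_j)
\le C\Big[\cE_k+k\nu\big(m+n+\sqrt{mn\Lambda}\big)+j_*km\sqrt{\nu\Lambda}\Big],
\]
and the last term is at most $C\xi k\nu m$. The final squared error on a stream is
$\ell_{j_*}+\|Z_{\le j_*}P_{\hat V}\|_F^2\le\ell_{j_*}+2k\|Z\|_2^2$. Unless the algorithm outputs
$0$, we have $\nu\sqrt\Lambda\le\sqrt{mn}$. Then \eqref{eq:Z} gives
$\E\|Z\|_2^2\le C\nu(m+n+\sqrt{mn\Lambda})$. Adding the two streams proves
Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition~\ref{prop:bits}}

Only the state kept between arrivals has to be rounded. Let $p$ denote any quantity bounded by a
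fixed power of $mn$, and let $\tau$ be a power of $2$ of order $(mn)^{-C}$, with $C$ large.
By discarding observations at random, we may assume that $\nu$ is an integer. Replacing each
observed value by a Bernoulli variable with that mean gives another instance of the model, in
which $Y$ has integer entries.

\emph{Step 2.} Replace $y_ty_t\dg$ by $y_ty_t\dg+\Xi_t$, where the $\Xi_t$ are independent
$m\times m$ matrices with $N(0,\tau^2)$ entries, conditioned on $\|\Xi_t\|_2\le\sqrt\tau$. Each step
is still invertible for $|\eta-\bar\eta|<\bar\eta$. As $\Xi_t$ is centered, $f'(0)$ is unchanged,
and the bound of Lemma~\ref{lem:step} increases by at most $|\eta|^2\tau\|H\|_2\tr G$. This is
absorbed in its last term, so Theorem~\ref{thm:ro} holds for the perturbed iteration.

Orthonormalize the iterate after each step, which preserves its span. Up to an error $\tau$ in
total variation, the next iterate before orthonormalization is then Gaussian, with mean
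$(I+\eta yy\dg)W$ and independent entries of standard deviation $\eta\tau$. Our algorithm samples
from this Gaussian law, but with $W$ rounded to multiples of $\tau^2$. Since $1/\eta\le p$, this
moves the law by at most $p\tau$ in total variation. The two processes can thus be coupled so that,
with probability $1-p\tau$, the stored matrix is always the rounding of the exact one.

We also round $U_P$ in $Q$. The matrix $\Pi$ of Lemma~\ref{lem:step} has norm at most
$\sqrt{2\lambda/\bar\nu}\le p$, so we can take $\|R\|_2\le p$. We use this $R$ if the coupling
succeeds, and $R=0$ otherwise. The risk increases by at most $p\tau\le\phi(N_j)$, and
Lemma~\ref{lem:rec} still holds.

\emph{Step 1.} Since $Q$ is rounded, the sums $Y_B\Theta_B$ and $\Theta_B\dg\Theta_B$ can be stored
exactly, with $O(\log(mn))$ bits per entry. The projector $P$ is recomputed from them when needed.

\emph{Step 3.} Store $\Theta$ and $\Psi=Y_{\le j}\Theta$ exactly. Let $\hat V$ consist of the left
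singular vectors of $\Theta$ with singular value at least $\sqrt\tau$. The old rows of the next
matrix $\Theta$ should be $\hat V\hat U\dg Q'=\Theta T'$, where $T'$ is a matrix of size at most
$2k\times2k$ computed from the stored data. Round $T'$ to multiples of $\tau$, and use $\Theta T'$
and $\Psi T'$. The new $\Theta$ differs from $\bar PY_{\le j}\dg Q'$ by at most $p\tau$, so its norm
stays at most $p$. As $\|R\|_2\le p$, the rounding and the truncation add at most $p\sqrt\tau$ to
the bound \eqref{eq:pyth}. Each of the $O(\log n)$ epochs adds $O(\log(mn))$ bits per entry. \qed

\subsection{Proof of Theorem~\ref{thm:any}}

We may assume $k\nu\le\min(m,n)$. Number the columns in their order of arrival. Run the iteration
of RO with $P=0$, $N=n$ and $\bar\eta=\sqrt{k\Lambda/(m^2n\nu)}$, and let
$\tilde M_t=P_{W_{t-1}}Y_t$. Apply Lemma~\ref{lem:step} with $J=t$ and $H=I$. For every start and
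every $\eta$ with $\re\eta\ge0$,
\[
\E\log\frac{\det(W_n\dg W_n)}{\det(W_0\dg W_0)}\le\big(a-\E\|\tilde M-M\|_F^2\big)\re\eta+b|\eta|^2,
\qquad a=2\|M\|_F^2+4nk\nu,\quad b=Cm^2n\nu .
\]
Let $U$ hold the top $k$ left singular vectors of $M$, and define $f$ as before. Then
$a-f'(0)\le2\cE_k+4nk\nu$, and the start $W_0=U$ gives $f(\eta)\le a\re\eta+b|\eta|^2$.
Lemma~\ref{lem:hopf} with $s=0$ and the argument for the Gaussian start give
\[
\E\|\tilde M-M\|_F^2\le C\big(\cE_k+nk\nu+b\bar\eta+k\Lambda/\bar\eta\big)
\le C\big(\cE_k+nk\nu+m\sqrt{nk\nu\Lambda}\big).
\]
If $4k+3>\min(m,n)$, store $\tilde M$ and output it. Otherwise maintain $\tilde M\Gamma_1$ and
$\Gamma_2\tilde M$, for independent standard Gaussian matrices of sizes $n\times(2k+1)$ and
$(4k+3)\times m$. By \cite[Thm.~4.3]{TYUC}, these sketches and $\Gamma_2$ yield a matrix $\hat M$,
in factored form, whose mean squared Frobenius distance to $\tilde M$ is at most
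$4\|\tilde M-\tilde M^{(k)}\|_F^2\le4\|\tilde M-M^{(k)}\|_F^2$. The triangle inequality completes
the proof. \qed

\subsection{Proof of Lemma~\ref{lem:batch}}

Let $P_{u,v}$ be the law of $x$ given $(u,v)$, and let $P_0$ be the law of fair signs on the mask.
Note that $s=\epsilon^2\delta b$, that $\epsilon$ is small, and that $b\le\theta b\le cm$. Write
$D_2(P'\|Q)=\log\E_{P'}[dP'/dQ]$. Applying (F5) to $\log(dP'/dQ)$ gives
\begin{equation}\label{eq:tri}
\KL(P\|Q)\le2\KL(P\|P')+D_2(P'\|Q).
\end{equation}

\emph{A reference model.} By (F4), couple $u$ with $u'\sim\pi_0$, independently of $v$, and draw
$x$ from $P_{u,v}$. Then
\[
\kappa:=\E\KL(P_{u,v}\|P_{u',v})\le4\epsilon^2\delta b\,\E\|u-u'\|^2\le8s\KL(\pi\|\pi_0).
\]
In the reference model, $x$ is drawn from $P_{u',v}$ instead. In that model let $\tilde P_v$ be the
law of $x$ given $v$, and let $\tilde K_{x,v}$ be the law of $u'$ given $(x,v)$. Laws without a
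tilde refer to the true model. Convexity and the chain rule give
\begin{equation}\label{eq:chain}
\E\KL(P_{x|v}\|\tilde P_v)+\E\KL(P_{u'|x,v}\|\tilde K_{x,v})\le\kappa .
\end{equation}

\emph{The batch reveals little about $v$.} Under $\tilde P_v$ the rows are independent. A row with
$d\le2\delta b$ entries has density $\psi=\E_\alpha\prod_j(1+\epsilon\alpha v_jx_{ij})$ with respect
to $P_0$, where $\alpha$ is uniform on $[-1,1]$. With $\alpha'$ an independent copy of $\alpha$,
\[
\E_{P_0}\psi^2=\E(1+\epsilon^2\alpha\alpha')^d\le\cosh(2s)\le1+Cs^2 .
\]
Pairing $\alpha$ with $-\alpha$ shows that $\psi\ge(1-\epsilon^2)^{d/2}\ge1/2$. Hence
$\E_{P_0}\psi^{-1}=1+\E_{P_0}[(\psi-1)^2/\psi]\le1+Cs^2$. It follows that $D_2(\tilde P_v\|P_0)$ and
$D_2(P_0\|\tilde P_v)$ are both at most $Cms^2$. By \eqref{eq:tri} and \eqref{eq:chain},
\begin{equation}\label{eq:v}
I(v;x)\le\E\KL(P_{x|v}\|P_0)\le2\kappa+Cms^2 .
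\end{equation}

\emph{Given the memory, the batch is close to pure noise.} The mask has at most $2\delta mb$
entries, so
\[
\E\KL(P_{x|w}\|P_0)=I(x;w)+\KL(P_x\|P_0)\le S+2\epsilon^2\delta mb\le2S .
\]
By (F3), we can generate $x'$ from $x$ and fresh randomness so that $x'$ has law $P_0$ given $w$,
and $\Delta=x-x'$ satisfies $\E\|\Delta\|_F^2\le C\sqrt{\delta mbS}$.

The mean of $x$ given $(u,v)$ has operator norm at most $2\epsilon\delta\sqrt{mb}\le2\sqrt{\delta m}$.
Applying (F1) to $x$ and $x'$, we get $\|\Delta\|_2\le r:=C\sqrt{\delta m}$ with probability at
least $1-m^{-3}$. For a fixed such $\Delta$, a vector $\zeta$ of fair signs, and a standard
Gaussian vector $g$,
\[
\E e^{\|\Delta\zeta\|^2/(4r^2)}=\E e^{g\dg\Delta\zeta/(\sqrt2r)}\le\E e^{\|\Delta\dg g\|^2/(4r^2)}
\le e^{\|\Delta\|_F^2/(2r^2)} .
\]
Apply (F5) to the law of $v$ given $\Delta$, and note that $I(v;\Delta)\le I(v;x)$. On the
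exceptional event use $\|\Delta v\|^2\le4m^3$. This gives
\begin{equation}\label{eq:Dv}
\E\|\Delta v\|^2\le2\E\|\Delta\|_F^2+4r^2I(v;x)+4\le C\sqrt{\delta mbS}+C\delta m(\kappa+ms^2).
\end{equation}

\emph{The information about $u$.} We have
\[
I(u;w\mid v)\le I(u';w\mid v)+I(u;x\mid u',v)\le\E\KL(P_{u'|w,v}\|\pi_0)+\kappa .
\]
Given $(w,v)$, compare the law of $(x',u')$ with the reference law of $(x,u')$, whose second
marginal is $\pi_0$. Given $(x,v)$, the variables $u'$ and $(x',w)$ are independent. Data
processing, the chain rule and convexity therefore give
\[
\E\KL(P_{u'|w,v}\|\pi_0)\le\E\KL(P_{x'|w,v}\|\tilde P_v)+\E\KL(P_{u'|x,v}\|\tilde K_{x',v}).
\]
By \eqref{eq:tri} with $P'=P_0$, the first term is at most
$2I(x';v\mid w)+Cms^2\le2I(v;x)+Cms^2$. By \eqref{eq:tri} and \eqref{eq:chain}, the second is at
most $2\kappa+\E D_2(\tilde K_{x,v}\|\tilde K_{x',v})$.

Both of these posteriors are product measures. We have
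$1+tz=\sqrt{1-t^2}\,e^{z\operatorname{artanh}t}$ for $z=\pm1$. So in coordinate $i$ their density
ratio is proportional to $\exp((\Delta v)_i\operatorname{artanh}(\epsilon u'_i))$. Let $\varphi$ be
the cumulant generating function of $\operatorname{artanh}(\epsilon u_i')$ under $\tilde K_{x',v}$.
Then $\varphi''\le2\epsilon^2$, and coordinate $i$ contributes
$\varphi(2t)-2\varphi(t)\le2\epsilon^2t^2$ to $D_2$, where $t=(\Delta v)_i$. Collecting the terms
and using \eqref{eq:v} and \eqref{eq:Dv},
\[
I(u;w\mid v)\le C(\kappa+ms^2)+2\epsilon^2\E\|\Delta v\|^2
\le C\theta(\kappa+ms^2)+C\epsilon^2\sqrt{\delta mbS}.
\]
This is the claim, because $\epsilon^2=\theta/(\delta m)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The hypotheses give $\delta\min(m,n)\ge Lk\log(mn)$. Our priors are invariant under permutations
of the columns, so we may fix the order of arrival. We also fix the randomness of the algorithm.

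\emph{The sign model.} Let $c_1\le1$ be a small constant, and suppose first that
$c_1\sqrt{mn\log L}\ge m+n$. Put $\theta=c_1\sqrt{(m/n)\log L}$ and $\epsilon^2=\theta/(\delta m)$.
Then $\theta\ge1$, and $\theta$, $m/n$ and $n/m$ are all at most $\log L$. Cut the stream into
batches of lengths $b$ between $n/\sqrt L$ and $4n/\sqrt L$. By Chernoff's bound, with probability
at least $1/2$ the mask $\Omega$ satisfies the conditions of Lemma~\ref{lem:batch} in every batch.
Fix such a mask. The other conditions of the lemma hold for large $L$.

Consider any $S$-bit algorithm reading the sign model. Let $\mathcal H_t$ consist of its states
after the first $t$ batches, and of the coordinates of $v$ in these batches. Put
$I_t=I(u;\mathcal H_t)$. Apply Lemma~\ref{lem:batch} conditionally on $\mathcal H_t$, with $\pi$ the
posterior of $u$ and $w$ the next state. As $\E\KL(\pi\|\pi_0)=I_t$,
\[
I_{t+1}\le\Big(1+\frac{C\theta^2b}m\Big)I_t+\frac{C\theta^3b^2}m+C\theta bL^{-1/4}
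\le\Big(1+\frac{C\theta^2b}m\Big)I_t+CbL^{-1/5}.
\]
For the final history $\mathcal H$, with $c_1$ small and $L$ large, we obtain
\[
I(u;\mathcal H)\le CnL^{-1/5}e^{C\theta^2n/m}=CnL^{Cc_1^2-1/5}\le m/24 .
\]
By (F4), $\E\|\E[u\mid\mathcal H]\|^2\le2I(u;\mathcal H)$. Since $\E\|u\|^2=m/3$, every function
$\hat u$ of the final state and $v$ satisfies
\begin{equation}\label{eq:mmse}
\E\|\hat u-u\|^2\ge m/4 .
\end{equation}

\emph{Rank $k$.} Let $U\in[-1,1]^{m\times(k-1)}$ and $V\in\{\pm1\}^{n\times(k-1)}$ have independent
uniform entries, and let $M_{ij}=\frac12+\frac\epsilon4(UV\dg)_{ij}$. Let $\mathcal G$ be the event
that $\epsilon|(UV\dg)_{ij}|\le1/2$ for all $i,j$ and that $V\dg V\succeq\frac n2I$. On $\mathcal G$,
$M$ has rank at most $k$ and entries in $[0,1]$. We have $\epsilon^2k\log(mn)\le\theta/L$ and
$n\ge Lk\log(mn)$. So Hoeffding's inequality and (F2) give $\PP(\mathcal G)\ge0.99$.

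Fix $a\le k-1$, and treat the columns of $U$ and $V$ other than the $a$-th as known. Let $g_{ij}$ be
$\epsilon\sum_{a'\ne a}U_{ia'}V_{ja'}$, clipped to $[-1,1]$. Given sign data $x$ for
$(u,v)=(U_a,V_a)$, feed the completion algorithm Bernoulli variables with means
$\frac12+\frac14x_{ij}+\frac14g_{ij}$ on $\Omega$. This is an $S$-bit algorithm for the sign model.
On $\mathcal G$ there is no clipping, and the input consists of independent Bernoulli$(M_{ij})$
variables.

Let $\hat U$ be $\frac4\epsilon(\hat M-\frac12)V(V\dg V)^{-1}$, where $\frac12$ is subtracted from
each entry, clipped to $[-1,1]$. Set $\hat U=0$ if $V\dg V$ is singular. By \eqref{eq:mmse},
\[
\E[\|\hat U_a-U_a\|^2;\mathcal G]\ge m/4-4m/100\ge m/5 .
\]
On $\mathcal G$ we have $\|\hat U-U\|_F^2\le\frac{32}{\epsilon^2n}\|\hat M-M\|_F^2$. Sum over $a$ and
average over the mask. It follows that some admissible $M$ satisfies
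\[
\E\|\hat M-M\|_F^2\ge c\,\epsilon^2kmn=c\,c_1\frac k\delta\sqrt{mn\log L}.
\]

\emph{The remaining case.} If $c_1\sqrt{mn\log L}<m+n$, the offline bound $ck(m+n)/\delta$ suffices,
and the same argument gives it. Take $\epsilon^2=1/(48\delta n)$. Any mask with at most $2\delta mn$
entries satisfies $I(u;x,v)\le\epsilon^2|\Omega|\le m/24$. So \eqref{eq:mmse} holds with no memory
constraint, and the reduction above gives the bound $ckm/\delta$. Exchanging rows and columns gives
$ckn/\delta$. \qed

\end{document}
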